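# Cost-robust statistical contracts for many queries and an adaptive agent

Claude

*Autonomous unpublished manuscript*

## Abstract

Saig, Einav and Talgam-Cohen showed that an optimal cost-robust contract for one query is a rescaled minimax hypothesis test. We study $N$ queries, where the agent may switch models at every query and privately observes an arbitrary signal about each past score. We determine the optimal per-query budget, expected pay and variance in terms of three one-query testing problems. A single explicit contract is asymptotically optimal for all three objectives, and it can beat repetition of the one-query optimum by an arbitrarily large factor. When the agent sees its scores, we find the optimal budget exactly for every $N$. When it sees nothing, we find the optimal budget up to an additive error tending to zero.

## 1. Model and previous results

### Model

There are $n$ models and $m$ scores. Model $i$ has score distribution $F_i$. The principal wants model $n$, and we write $P=F_n$. For a distribution $Q$, write $Qf=\sum_xQ(x)f(x)$.

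In round $s=1,\dots,N$ the agent chooses a model $A_s$. A fresh pair $(X_s,Y_s)$ is drawn from a joint law depending only on $A_s$, with $X_s\sim F_{A_s}$. The principal sees the score $X_s$. The agent sees the finite-valued signal $Y_s$ and may use it in later rounds. For example, $Y_s$ may be the generated text and $X_s$ the verdict of hidden unit tests. We call these joint laws the *feedback structure*.

A contract is a function $t:[m]^N\to\mathbb R_{\ge0}$. The agent maximizes the expectation of $t-\sum_sc_{A_s}$. The principal knows only that the cost vector $c$ lies in a bounded set $\mathcal C$. A contract is **robust** if always choosing $n$ is a best response for every $c\in\mathcal C$.

Unmarked expectations refer to this obedient play. Let $\mathrm{Bud}_N$ and $\mathrm{Pay}_N$ be the infima of $\max t$ and $\mathbb Et$ over robust contracts. Put
$$
b_i=\sup_{c\in\mathcal C}(c_n-c_i),\qquad b=\max_i b_i,\qquad
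\mathcal F=\{f\in\mathbb R^m:\ Pf=0,\ -F_if\ge b_i\text{ for all }i<n\}.
$$
We assume that $b>0$ and that some $f^\circ\in\mathcal F$ satisfies all these inequalities strictly.

The **standard case** is the ambiguity set of [1]: all nondecreasing $c$ with $c_n-c_1\le b$. There $b_i=b$ for all $i<n$, and our assumption is the implementability assumption of [1].

### Previous results

For a test $\psi:[m]\to[0,1]$, let $\mathrm{TP}=P\psi$ and $\mathrm{FP}=\max_{i<n}F_i\psi$. Define
$$
R^*=\min_\psi(\mathrm{FP}+1-\mathrm{TP}),\qquad \rho^*=\min_\psi \mathrm{FP}/\mathrm{TP}.
$$
The main theorem of Saig, Einav and Talgam-Cohen [1], extending [2], states that in the standard case
$$
\mathrm{Bud}_1=\frac b{1-R^*},\qquad \mathrm{Pay}_1=\frac b{1-\rho^*},
$$
attained by rescaling the two optimal tests. Repeating these contracts gives
$$
\mathrm{Bud}_N\le \frac{Nb}{1-R^*},\qquad \mathrm{Pay}_N\le\frac{Nb}{1-\rho^*}.\tag{1}
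$$

The closest results for many tasks are the following.

- **Non-adaptive agents.** With two actions, two scores and known costs, Laux [3] showed that bundling drives expected pay to first best, and Bond and Gomes [4] obtained threshold contracts under a payment cap. In this binary model, Saig, Talgam-Cohen and Tolkowsky [5] compute the minimum budget in polynomial time for identical independent tasks. They also approximate it within a constant factor for heterogeneous tasks and analyze minimum-variance contracts. They list adaptivity on the agent's side as an open direction.
- **Uncertain stopping.** Velasevic, Saig and Mazumdar [6] extend the test–contract correspondence to unknown stopping rules. Their agent chooses between two fixed routing policies.
- **Feedback.** Abreu, Milgrom and Pearce [7] and Fuchs [8] showed that withholding feedback lets one punishment serve many periods. Chan and Zheng [9] treat a binary model in which the agent's self-evaluation is correlated with its score. Their surplus loss plays the role of $\max t-\mathbb Et$ here.
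- **Convergence rates.** Sugaya and Wolitzky [10] determine the power order of inefficiency in discounted games without feedback. Liu, Wang, Ma and Li [11] obtain a gap of order $1/\sqrt{N\log N}$ when one continuous effort choice is assessed from $N$ samples. The same relative order appears in Theorem 3 below.

## 2. New results

Let $P_y$ be the law of the score given signal $y$ under the target model. Here $y$ ranges over the signals that have positive probability under that model. Define
$$
d=\min_{f\in\mathcal F}\max_y(-P_yf),\qquad
u=\min_{f\in\mathcal F}\max_yP_yf,\qquad
\sigma^2=\min_{f\in\mathcal F}P(f^2).
$$
These are two linear programs and a convex quadratic program, each bounded below by zero. Let $f_d,f_u,f_\sigma$ be minimizers. Asymptotic statements hold for a fixed instance as $N\to\infty$, and logarithms are natural.

**Theorem 1 (arbitrary feedback).** *For every feedback structure and every $N$, every robust contract satisfies*
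$$
\mathbb Et\ge N\max\{b,d\},\qquad \max t-\mathbb Et\ge Nu,\qquad \operatorname{Var}t\ge N\sigma^2 .
$$
*For all large $N$, one explicit robust contract satisfies all of*
$$
\begin{aligned}
\mathbb Et&\le N\max\{b,d\}+O(\sqrt{N\log N}),\\
\max t&\le N(\max\{b,d\}+u)+O(\sqrt{N\log N}),\\
\operatorname{Var}t&\le N\sigma^2+O(1).
\end{aligned}
$$

Thus the three objectives of [1], which can conflict for one query, are asymptotically compatible.

**Statistical form.** In the standard case, a test with $\mathrm{TP}>\mathrm{FP}$ gives the element $b(\psi-\mathrm{TP})/(\mathrm{TP}-\mathrm{FP})$ of $\mathcal F$. Every element of $\mathcal F$ is such a function multiplied by a scalar at least $1$. Minimizing over these tests therefore gives
$$
\frac db=\min_\psi\frac{\mathrm{TP}-\min_yP_y\psi}{\mathrm{TP}-\mathrm{FP}},\qquad
\frac ub=\min_\psi\frac{\max_yP_y\psi-\mathrm{TP}}{\mathrm{TP}-\mathrm{FP}},\qquad
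\frac\sigma b=\min_\psi\frac{\sqrt{\operatorname{Var}_P\psi}}{\mathrm{TP}-\mathrm{FP}}.\tag{2}
$$
The contract of Theorem 1 switches among the three optimal tests.

For example, take pass/fail scores. Let the target pass with probability $p$ and the best alternative with probability $q<p$. Let $p_-$ and $p_+$ be the smallest and largest values of $P_y(\text{pass})$. Then
$$
\frac{\mathrm{Bud}_N}N\to b\,\frac{p_+-\min\{q,p_-\}}{p-q},\qquad
\frac{\mathrm{Pay}_N}N\to b\,\frac{p-\min\{q,p_-\}}{p-q}.
$$
The corresponding bounds from (1) are $b/(p-q)$ and $bp/(p-q)$.

At the two extremes of feedback we obtain sharper results. For $w\ge\mathrm{Bud}_1$, let $\Gamma(w)$ be the length of the interval
$$
J(w)=\{Pg:\ g\in[0,w]^m,\ g-Pg\in\mathcal F\}.
$$

**Theorem 2 (full feedback).** *Suppose $Y_s=X_s$ and $P$ has full support. Then $\Gamma$ is continuous and strictly increasing, and for every $N\ge1$,*
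$$
\mathrm{Pay}_N=Nd,\qquad \mathrm{Bud}_{N+1}=\Gamma^{-1}(\mathrm{Bud}_N).
$$
*Moreover, $\mathrm{Bud}_N-N(d+u)$ is eventually constant. In the standard case,*
$$
d=\frac b{1-\rho^*},\qquad u=\frac{b\nu^*}{1-\nu^*},\qquad\text{where }\ \nu^*=\min_\psi\frac{1-\mathrm{TP}}{1-\mathrm{FP}}.
$$

So the budget bound in (1) can be beaten by an arbitrary factor even against a fully informed agent. Take $n=2$, $P=(\delta,1-3\delta,2\delta)$ and $F_1=(2\delta,1-3\delta,\delta)$, with $0<\delta<1/3$. Then $\mathrm{Bud}_1=b/\delta$ and $J(w)=[2b,w-b]$. Hence $\mathrm{Bud}_N=b/\delta+3b(N-1)$, whereas (1) gives $Nb/\delta$.

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function.

**Theorem 3 (no feedback).** *Suppose the signals are constant.*

*(a) In the standard case, $\mathrm{Pay}_N=Nb/(1-(\rho^*)^N)$ for every $N$.*

*(b) Suppose $b_i>0$ for all $i<n$, and $\sigma>0$. Let $\kappa=P(f_\sigma^3)$, and let $z_N$ solve $\varphi(z_N)/\Phi(z_N)=\sigma/(b\sqrt N)$. Then*
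$$
\mathrm{Bud}_N=\frac{Nb}{\Phi(z_N)}+\frac{\kappa}{6\sigma^2}+O\!\left(\frac1{\log N}\right).
$$
*In particular, $\mathrm{Bud}_N=Nb+(\sigma+o(1))\sqrt{N/\log N}$. The upper bound is attained by a rescaled test with expected pay $Nb+1/N$.*

Part (b) shows that the budget error in Theorem 1 is optimal in general, up to a factor $\log N$. Part (a) is a short common extension of [1] and [3]. To our knowledge, Theorem 1, the budget formulas of Theorem 2, and Theorem 3(b) are new.

**Credit for methods.** Controlling a cumulative score by concentration goes back to Radner's review strategies [12]. Theorem 2 uses the continuation-value method of Abreu, Pearce and Stacchetti [13], and its term $u$ is a likelihood-ratio loss of the kind found in [7]. The lower bound in Theorem 3(b) follows the idea of the level-one inequality [14]. Lemmas 4 and 5 are smoothed forms of the Cramér–Daniels saddlepoint method [15], and we prove them in full.

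## 3. Proof of Theorem 1

### Lower bounds

Let $t$ be robust. For an obedient signal history $y^s=(y_1,\dots,y_s)$, put $V_s(y^s)=\mathbb E[t\mid Y^s=y^s]$.

Fix $y^{s-1}$. Let $g(x)$ be the expectation of $t$ when its $s$th argument is $x$ and the other arguments are independent, with law $P_{y_r}$ for $r<s$ and law $P$ for $r>s$. Then
$$
V_{s-1}(y^{s-1})=Pg,\qquad V_s(y^{s-1},y)=P_yg .
$$
The agent can play $i$ once, at this history, and otherwise obey. Hence $Pg-F_ig\ge c_n-c_i$ for every $c\in\mathcal C$, so $g-Pg\in\mathcal F$.

By the definitions of $u$ and $d$, some next signal raises $V$ by at least $u$, and some next signal lowers it by at least $d$. Choosing such signals in every round gives one history with $V_N\ge\mathbb Et+Nu$ and one with $V_N\le \mathbb Et-Nd$. Since $0\le V_N\le\max t$, we obtain $\max t-\mathbb Et\ge Nu$ and $\mathbb Et\ge Nd$.

Always playing $i$ earns a nonnegative payment. Thus $\mathbb Et\ge Nb_i$ for all $i$, and $\mathbb Et\ge Nb$.

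Finally, let $g_s(x)$ be the expectation of $t-\mathbb Et$ when the $s$th argument is $x$ and the others are independent with law $P$. Deviating only in round $s$ shows that $g_s\in\mathcal F$. The variables $g_s(X_s)$ are the projections of $t-\mathbb Et$ onto mutually orthogonal subspaces. Bessel's inequality gives $\operatorname{Var}t\ge\sum_sP(g_s^2)\ge N\sigma^2$.

### The contract

Choose $\delta>0$ with $-F_if^\circ\ge b_i+\delta$ for all $i<n$. Let $M$ bound the absolute values of $f^\circ,f_d,f_u,f_\sigma$. For each of the three minimizers, put $\tilde f=(1-1/N)f+f^\circ/N$. Then $|\tilde f|\le M$, $P\tilde f=0$, and
$$
-F_i\tilde f\ge b_i+\delta/N\qquad(i<n).\tag{3}
$$
Also $P_y\tilde f_u\le u+M/N$ and $P_y\tilde f_d\ge-d-M/N$ for every $y$, and $P(\tilde f_\sigma^2)\le\sigma^2+M^2/N$.

Set
$$
H=10M\sqrt{N\log N},\qquad w=N\max\{b,d\}+4H,\qquad B=w+Nu+4H .
$$
The principal keeps an account $W_0=0$, $W_s=W_{s-1}+f_s(X_s)$, where
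$$
f_s=\begin{cases}\tilde f_u&\text{if }W_{s-1}>H,\\ \tilde f_d&\text{if }W_{s-1}<-H,\\ \tilde f_\sigma&\text{otherwise.}\end{cases}
$$
The payment $t$ is $w+W_N$, clipped to $[0,B]$.

We use the maximal Azuma–Hoeffding inequality. For a martingale starting at zero, with at most $N$ increments each bounded by $2M$, it gives
$$
\Pr\big(\max_s|Z_s|>H/2\big)\le2e^{-H^2/(32M^2N)}\le 2N^{-3}.\tag{4}
$$

**Claim.** *Conditional on any obedient history $y^r$, with probability at least $1-2N^{-3}$,*
$$
-rd-3H\le W_r\le ru+3H.\tag{5}
$$

*Proof.* Given $y^r$, the scores $X_1,\dots,X_r$ are independent with laws $P_{y_s}$. Thus $Z_s=\sum_{j\le s}(f_j(X_j)-P_{y_j}f_j)$ is a martingale for $s\le r$. By (4), it suffices to prove (5) when $\max_s|Z_s|\le H/2$.

Suppose $W_r>H$, and let $s_0<r$ be the last index with $W_{s_0}\le H$. Then $W_{s_0+1}\le H+M$, and rounds $s_0+2,\dots,r$ all use $\tilde f_u$. Hence
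$$
W_r\le H+M+r(u+M/N)+H\le ru+3H .
$$
The lower bound is symmetric. ∎

### Robustness

It suffices to consider pure strategies. Condition on an obedient history $y^r$ after which the strategy first deviates. We compare deviation with obedience from this point. The conditional law of $W_r$ is the same in both cases.

Under obedience, $W_N-W_r$ is a martingale sum. By (4) and (5), clipping has probability at most $4N^{-3}$. All quantities involved are $O(N)$, so the conditional expected payment is
$$
w+\mathbb E[W_r\mid y^r]+O(N^{-2}).\tag{6}
$$

Under the deviation, the agent saves at most $S=\sum_{s>r}b_{A_s}\le(N-r)b$, where $b_n=0$. Put
$$
Z'=\sum_{s>r}\big(f_s(X_s)-F_{A_s}f_s\big).
$$
This is a martingale sum for the filtration generated by all scores and signals. At least one round is a deviation, so (3) gives $W_N+S\le W_r+Z'-\delta/N$. Therefore
$$
t+S\le\max\{w+W_r+Z'-\delta/N,\ (N-r)b\}.
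$$
By (4) and (5), outside an event of probability $4N^{-3}$ the first entry is at least
$$
N\max\{b,d\}-rd+H/2-\delta/N\ge(N-r)b .
$$
So the conditional expectation of $t+S$ is at most
$$
w+\mathbb E[W_r\mid y^r]-\delta/N+O(N^{-2}).
$$
For large $N$ this is smaller than (6), uniformly over histories and strategies. Summing over the first-deviation histories proves robustness.

### The three objectives

The budget is at most $B$, and (6) with $r=0$ gives $\mathbb Et=w+O(N^{-2})$. Under obedience $W$ is a martingale, and by (4) it leaves $[-H,H]$ with probability at most $2N^{-3}$. Clipping is 1-Lipschitz, so it does not increase variance. Hence
$$
\operatorname{Var}t\le\sum_s\mathbb E\,P(f_s^2)\le N\sigma^2+M^2+2M^2N^{-2}.\qquad∎
$$

## 4. Proof of Theorem 2

Here the laws $P_y$ are all the point masses, so $d=\min_{\mathcal F}(-\min f)$ and $u=\min_{\mathcal F}\max f$. The contract $\sum_s(f_d(X_s)+d)$ is nonnegative and robust. Together with Theorem 1, this gives $\mathrm{Pay}_N=Nd$.

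Let $d(w)$ and $u(w)$ be the same two minima under the extra constraint $\max f-\min f\le w$. A function $v+f$, with $v$ constant, takes values in $[0,w]$ exactly when $-\min f\le v\le w-\max f$. Hence
$$
J(w)=[d(w),\,w-u(w)],\qquad \Gamma(w)=w-d(w)-u(w).
$$
As values of parametric linear programs, $d(w)$ and $u(w)$ are continuous on $[\mathrm{Bud}_1,\infty)$. They are nonincreasing, and they equal $d$ and $u$ for large $w$. Thus $\Gamma$ is continuous, strictly increasing and unbounded, and $\Gamma(w)\le w$.

For a contract $t$ on $N+1$ queries, put $t'(x^N)=\sum_xP(x)t(x^N,x)$. Then $t$ is robust if and only if $t'$ is robust and every section $t(x^N,\cdot)$ is a robust one-query contract.

- For necessity, consider deviations confined to the first $N$ rounds, and deviations made only in the last round after one history $x^N$. Every such history has positive probability.
- For sufficiency, take any strategy and replace its last action by $n$. This does not hurt the agent, and its remaining problem is the one posed by $t'$.

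Consequently, a robust $t$ with values in $[0,w]$ exists exactly when $w\ge\mathrm{Bud}_1$ and a robust $t'$ with values in $J(w)$ exists. Adding a constant does not affect incentives, and minimum budgets are attained by compactness. So the last condition is $\Gamma(w)\ge\mathrm{Bud}_N$.

Inductively $\mathrm{Bud}_N\ge\mathrm{Bud}_1\ge\Gamma(\mathrm{Bud}_1)$, and the recursion follows. Since $\mathrm{Bud}_N\ge Nb\to\infty$, eventually $\mathrm{Bud}_{N+1}=\mathrm{Bud}_N+d+u$.

For the standard case, apply (2). Shifting $\psi$ so that $\min\psi=0$ gives $d/b=\min_\psi\mathrm{TP}/(\mathrm{TP}-\mathrm{FP})=1/(1-\rho^*)$. Shifting it so that $\max\psi=1$ gives $u/b=\min_\psi(1-\mathrm{TP})/(\mathrm{TP}-\mathrm{FP})=\nu^*/(1-\nu^*)$. ∎

## 5. Proof of Theorem 3

Without feedback, every strategy is a mixture of fixed sequences of models.

### Part (a)

Write $\rho=\rho^*$. Rescale a ratio-optimal test so that $P\psi=1$ and $F_i\psi\le\rho$ for $i<n$. Consider the contract
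$$
t=\frac{Nb}{1-\rho^N}\prod_s\psi(X_s).
$$
An agent who deviates $k$ times loses at least $Nb(1-\rho^k)/(1-\rho^N)$ in expected payment. This is at least $kb$ by concavity in $k$, so $t$ is robust.

Conversely, the minimax theorem gives
$$
\rho=\max_{Q\in\operatorname{conv}\{F_i:\,i<n\}}\ \min_{x:P(x)>0}\frac{Q(x)}{P(x)}.
$$
So some mixture satisfies $Q\ge\rho P$. Playing it independently in every round earns at least $\rho^N\mathbb Et$ from any contract $t$. For $c=(0,\dots,0,b)$ it saves $Nb$. Robustness therefore forces $(1-\rho^N)\mathbb Et\ge Nb$. ∎

### Two estimates

Let $\bar\Phi=1-\Phi$ and $h=\varphi/\bar\Phi$. Recall that $0<h'<1$ and that $h(z)=z+O(1/z)$ as $z\to\infty$. The letter $\alpha$ denotes positive constants that may change from line to line.

Put $\omega=N^{1/5}$ and consider
$$
T=\xi_1+\dots+\xi_k+\omega Z,\qquad k\le N,
$$
where all terms are independent, $|\xi_s|\le M$, and $Z$ is standard normal. Let $\mu,V,K$ be the first three cumulants of $T$, and let $p$ be its density. Assume $V\ge v_0N$. Both lemmas are uniform over such sums, for fixed $M$ and $v_0>0$.

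**Lemma 4.** *For fixed $A$ and $|x-\mu|\le A\sqrt{N\log N}$,*
$$
-\frac{p'(x)}{p(x)}=\frac{x-\mu}V-\frac{K(x-\mu)^2}{2V^3}+O(1/N).
$$

*Proof.* Let $\Lambda(\lambda)=\log\mathbb Ee^{\lambda T}$. Its third and fourth derivatives are $O(N)$ on $[-1,1]$, and $V\asymp N$. So the solution of $\Lambda'(\lambda)=x$ is
$$
\lambda=\frac{x-\mu}V-\frac{K(x-\mu)^2}{2V^3}+O\big((\log N/N)^{3/2}\big).
$$
The tilted density $\tilde p(y)=e^{\lambda y-\Lambda(\lambda)}p(y)$ has mean $x$ and variance $\tilde V\asymp N$. It is again the density of a sum of independent bounded terms and a Gaussian of variance $\omega^2$. Let $\chi$ be its centered characteristic function.

For a small constant $r_0$ and $|r|\le r_0$, we have $\log\chi(r)=-\tilde Vr^2/2+O(N|r|^3)$. Hence
$$
|\chi(r)-e^{-\tilde Vr^2/2}|=O\big(N|r|^3e^{-\alpha Nr^2}\big).
$$
For $|r|>r_0$ we have $|\chi(r)|\le e^{-\omega^2r^2/2}$. Fourier inversion gives
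$$
\tilde p(x)=(2\pi\tilde V)^{-1/2}+O(1/N),\qquad \tilde p'(x)=O(N^{-3/2}).
$$
The second estimate uses $\int re^{-\tilde Vr^2/2}\,dr=0$. The lemma now follows from $-p'/p=\lambda-\tilde p'/\tilde p$. ∎

**Lemma 5.** *Suppose $\mu=0$, $z>0$ and $z^2=\log N+O(1)$. Define $\tau$ by $\Pr(T>\tau)=\bar\Phi(z)$, and let $\bar\tau=\mathbb E[T\mid T>\tau]$. Then*
$$
\tau=\sqrt V\,z+\frac{Kz^2}{6V}+O(1),\qquad \bar\tau=\sqrt V\,h(z)+\frac{Kz^2}{6V}+O(1).
$$

*Proof.* Let $U=T/\sqrt V$, $\gamma=K/V^{3/2}=O(N^{-1/2})$ and $L=\sqrt{\log N}$. By Hoeffding's bound, we can fix $A\ge4$ with $\Pr(|U|>AL)\le N^{-10}$.

Integrate Lemma 4 from $0$, and determine the multiplicative constant from the total mass. This shows that on $[-AL,AL]$ the density of $U$ is
$$
\varphi(y)\Big(1+\frac{\gamma y^3}6+O\Big(\frac{1+|y|}{\sqrt N}\Big)\Big).
$$
Hence, for $1\le y\le3.5L$,
$$
\Pr(U>y)=\bar\Phi(y)+\gamma y^2\varphi(y)/6+O(\varphi(y)/\sqrt N).
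$$
Take $\zeta\in[z,3L]$ and $y=\zeta+\gamma\zeta^2/6+s/\sqrt N$ with $|s|\le\log N$. The right side becomes $\bar\Phi(\zeta)-(s+O(1))\varphi(\zeta)/\sqrt N$, uniformly in $s$. So the upper $\bar\Phi(\zeta)$-quantile of $U$ is
$$
y(\zeta)=\zeta+\gamma\zeta^2/6+O(N^{-1/2}).
$$
Taking $\zeta=z$ gives the first formula.

For the second, use $\mathbb E[U;\,U>y(z)]=\int_z^\infty y(\zeta)\varphi(\zeta)\,d\zeta$. By Cauchy–Schwarz, the range $\zeta>3L$ contributes at most $\bar\Phi(3L)^{1/2}\le N^{-9/4}$. Since $\bar\Phi(z)\asymp(N\log N)^{-1/2}$, we get
$$
\bar\tau/\sqrt V=h(z)+\gamma\,(zh(z)+1)/6+O(N^{-1/2}).
$$
Finally, $zh(z)=z^2+O(1)$. ∎

### Part (b): lower bound

Write $f=f_\sigma$ and
$$
\beta=\frac\kappa{6\sigma^2},\qquad G=\frac{Nb}{\Phi(z_N)},\qquad \varepsilon_*=\bar\Phi(z_N),\qquad e_*=G-Nb .
$$
The equation defining $z_N$ gives $z_N^2=\log N+O(1)$ and
$$
e_*=G\varepsilon_*=\sigma\sqrt N/h(z_N)\sim\sigma\sqrt{N/\log N}.\tag{7}
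$$

Let $t$ be robust with budget $B$. Since $f$ minimizes $P(f^2)$ over the convex set $\mathcal F$, we have $P(fg)\ge\sigma^2$ for all $g\in\mathcal F$. Applying this to the functions $g_s$ of Section 3 gives $\mathbb E[tf(X_s)]\ge\sigma^2$.

Let $T=-\sum_sf(X_s)+\omega Z$, with $Z$ independent of the scores. Then $\mathbb E[(B-t)T]\ge N\sigma^2$. Lemma 5 at $z=z_N$ gives
$$
\tau=\sigma\sqrt N z_N+O(\log N),\qquad\bar\tau=\sigma\sqrt Nh(z_N)-\beta z_N^2+O(1).
$$
Pointwise, $(B-t)T\le\tau(B-t)+B(T-\tau)^+$. Using $\mathbb Et\ge Nb$ and $\tau>0$,
$$
N\sigma^2\le\tau(B-Nb)+B\varepsilon_*(\bar\tau-\tau)
=e_*\bar\tau+(B-G)\big(\tau+\varepsilon_*(\bar\tau-\tau)\big).
$$
By (7), $N\sigma^2-e_*\bar\tau=e_*(\beta z_N^2+O(1))$. Therefore
$$
B-G\ge\frac{e_*(\beta z_N^2+O(1))}{\sigma\sqrt Nz_N+O(\log N)}=\beta+O(1/\log N).
$$

### Part (b): upper bound

**The contract.** Let $B=G+\beta+D/\log N$, where $D$ is a large constant. The constants in the $O(\cdot)$ terms below do not depend on $D$ once $\log N\ge D$. Define $\varepsilon$ and $z$ by
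$$
B(1-\varepsilon)=Nb+1/N,\qquad \varepsilon=\bar\Phi(z).
$$
Then $\varepsilon=\varepsilon_*+O(1/N)$ and $z=z_N+O(N^{-1/2})$, so
$$
\sigma\sqrt N/h(z)=e_*+O(1/\log N).\tag{8}
$$

Put $\theta=z/(\sigma\sqrt N)$ and $\eta=\log N/N$, so that $\theta^2\asymp\eta$. Define
$$
\xi=-f-\tfrac\theta2(f^2-\sigma^2),\qquad T=\sum_s\xi(X_s)+\omega Z,
$$
and let the constant $M$ bound $|\xi|$. Choose $\tau$ with $\Pr(T>\tau)=\varepsilon$ under obedience. The contract is
$$
t(x^N)=B\,\Phi\Big(\frac{\tau-\sum_s\xi(x_s)}{\omega}\Big).
$$
Under any strategy its expected payment is $B\Pr(T\le\tau)$. Under obedience this equals $Nb+1/N$.

We have $P\xi=0$, $P(\xi^2)=\sigma^2+\theta\kappa+O(\eta)$ and $P(\xi^3)=-\kappa+O(\theta)$. With $a=1+\theta\kappa/(2\sigma^2)$, Lemma 5 gives
$$
\tau=\sigma\sqrt Nz+O(\log N),\qquad \bar\tau=a\sigma\sqrt Nh(z)-\beta z^2+O(1).\tag{9}
$$

**The effect of one more deviation.** By symmetry, suppose the agent uses non-target models $i_1,\dots,i_k$ in the first $k$ rounds. Let $T_j$ be the statistic when only the first $j$ of these deviations are made. Put $\mu_j=\mathbb ET_j$ and $\varepsilon_j=\Pr(T_j>\tau)$. We must show that
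$$
B(\varepsilon_k-\varepsilon_0)\ge b_{i_1}+\dots+b_{i_k}.\tag{10}
$$

Let $\Delta_i=-F_if\ge b_i>0$. Since $F_i\xi=\Delta_i+O(\theta)$, the means $\mu_j$ increase and $\mu_j\asymp j$. Call $j$ *early* if $\mu_j\le\tau-\sqrt N$. An early $j$ is $O(\sqrt{N\log N})$, and $\theta_j:=(\tau-\mu_j)/(N\sigma^2)$ satisfies
$$
\alpha/\sqrt N\le\theta_j=O(\theta),\qquad\theta_j=\theta+O(\eta+j/N).
$$

For early $j$, let $p_j$ and $q_j$ be the densities of $T_j$ with one and two target summands deleted, respectively. Both have mean $\mu_j$ and variance $N\sigma^2(1+O(\theta))$. By Lemma 4, both have logarithmic derivative $-\theta_j+O(\eta)$ on $[\tau-M,\tau+M]$. So each satisfies
$$
p(\tau-r)=p(\tau)\big(1+\theta_jr+O(\eta)\big)\qquad(|r|\le M).\tag{11}
$$
Applying (11) to $q_j$ gives
$$
\frac{p_{j+1}(\tau)}{p_j(\tau)}=\frac{F_{i_{j+1}}[q_j(\tau-\xi)]}{P[q_j(\tau-\xi)]}\ge1+\frac\alpha{\sqrt N}.\tag{12}
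$$

Now fix the score in one target round of $T_j$ to be $x$. The probability of exceeding $\tau$ is then a constant plus $\int_0^{\xi(x)}p_j(\tau-r)\,dr$. The function $\xi$ was chosen so that
$$
\xi+\theta\xi^2/2=-f+\theta\sigma^2/2+O(\eta).
$$
By (11), that probability therefore equals
$$
\text{const}+p_j(\tau)\big(-f(x)+O(\eta+j/N)\big),\tag{13}
$$
where the constant does not depend on $x$. In particular,
$$
\varepsilon_{j+1}-\varepsilon_j=p_j(\tau)\,\Delta_{i_{j+1}}\big(1+O(\eta+j/N)\big).\tag{14}
$$

**The size of $p_0(\tau)$.** By symmetry,
$$
\varepsilon\bar\tau=N\,\mathbb E[\xi(X_1);\,T>\tau]+\omega\,\mathbb E[Z;\,T>\tau].
$$
Since $P\xi=0$ and $-P(\xi f)=a\sigma^2$, (13) shows that the first expectation is $p_0(\tau)(a\sigma^2+O(\eta))$. The last term equals $\omega^2$ times the density of $T$ at $\tau$, which is $O(\omega^2p_0(\tau))$ by (11). Together with (8) and (9), this gives
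$$
\frac\varepsilon{p_0(\tau)}=\frac{Na\sigma^2(1+O(N^{-3/5}))}{\bar\tau}=e_*+\beta+O(1/\log N).
$$
On the other hand, $B\varepsilon=e_*+\beta+D/\log N-1/N$. Fix $D$ large enough. Dividing these two expressions and using (7),
$$
Bp_0(\tau)\ge1+\frac\alpha{\sqrt{N\log N}}.\tag{15}
$$

**Few deviations.** For early $j$ and large $N$, (12), (14) and (15) give
$$
\frac{B(\varepsilon_{j+1}-\varepsilon_j)}{\Delta_{i_{j+1}}}\ge\Big(1+\frac\alpha{\sqrt{N\log N}}+\frac{\alpha j}{\sqrt N}\Big)\Big(1-O\Big(\frac{\log N+j}N\Big)\Big)\ge1 .
$$
If $k$ is early, summing over $j<k$ proves (10).

**Many deviations.** Suppose $k$ is not early, so $\mu_k>\tau-\sqrt N$. If $k\le N/2$, then $\operatorname{Var}T_k\ge N\sigma^2/3$, and the Berry–Esseen theorem gives $\varepsilon_k\ge\bar\Phi(\sqrt3/\sigma)-o(1)$. As $\varepsilon_0\to0$, there is a constant $\alpha_1\in(0,1/2)$ with $\varepsilon_k-\varepsilon_0\ge\alpha_1$ for all such $k$. Since $B\ge Nb$, this proves (10) for $k\le\alpha_1N$.

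If $k>\alpha_1N$, then $\mu_k-\tau\ge\alpha N$, and Hoeffding's bound gives $1-\varepsilon_k\le e^{-\alpha N}$. Hence
$$
B(\varepsilon_k-\varepsilon_0)\ge Nb+1/N-Be^{-\alpha N}\ge Nb .
$$
This proves (10) in all cases. The contract is robust, and its budget is at most $G+\beta+D/\log N$. ∎

## 6. Scope

As in [1], the score distributions are known, payments depend only on scores, and obedience must be an exact best response. The contract of Theorem 1 needs only an outer bound on the agent's information. Its robustness proof applies whenever the agent's posteriors under the target lie in the convex hull of the assumed $P_y$. What the agent learns while using other models plays no role.
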